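\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ind}{\mathbf{1}}
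\newcommand{\veps}{\varepsilon}
\newcommand{\Tm}{T^{\mathrm{mix}}_n}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Cutoff beyond rapid decay and to second order]{Cutoff at the entropic time on covered expander graphs: beyond rapid decay and to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk on a Schreier graph with $n$ vertices needs at least $(1-o(1))\frac1\fh\log n$ steps to mix, where $\fh$ is the entropy rate of the walk on the covering group. Bordenave and Lacoin proved that cutoff occurs at this time if the actions converge strongly, the steps are finitely supported and the group has the rapid decay property.

We extend their theorem to all acylindrically hyperbolic groups and to all generating step distributions of finite entropy on these groups, with no moment condition. We show that it does not extend to all groups: strongly convergent actions may have no cutoff at all. For groups with rapid decay, under a quantitative form of strong convergence, we find the second order term of the mixing time and obtain a Gaussian profile. This applies to random actions of free groups and surface groups, and to random lifts, for which the profile was conjectured by Conchon-Kerjan. For reversible anisotropic walks, a bound on a single spectral radius suffices.
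\end{abstract}

\maketitle

\section{Introduction}

We study how fast a random walk mixes on a large finite set on which a fixed infinite group acts. We ask for which groups spectral information on the action determines the mixing time, and with what precision.

\subsection*{Cutoff for covered random walks.}
Let $\cG$ be a countable group with unit $e$ and let $\bp=(p_g)_{g\in\cG}$ be a probability vector. Set $\cX_t=\xi_t\cdots\xi_1$, where the $\xi_j$ are independent with law $\bp$. If $H(\bp)=-\sum_g p_g\log p_g$ is finite, there is a number $\fh=\fh(\bp)$, the \emph{entropy rate}, such that almost surely
\begin{equation}\label{eq:SMB}
\lim_{t\to\infty} I_t/t=\fh,\qquad\text{where } I_t:=-\log \bp^{*t}(\cX_t),
\end{equation}
see \cite[Theorem 2.1]{KV}. For $n$ in an infinite set of integers, let $\cG$ act on a set $V_n$ with $n$ elements. For $x\in V_n$, the process $\cX_t\cdot x$ is a Markov chain which preserves the uniform measure $\pi_n$. We write $d_n(x,t)$ for the total variation distance between its law at time $t$ and $\pi_n$, and
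$$\Tm(x,\veps)=\inf\{t: d_n(x,t)<\veps\}.$$
There is \emph{cutoff} when the leading order of this time is the same for all $\veps\in(0,1)$.

For $f\in\ell^1(\cG)$, let $S_n(f)$ be the operator on $\ell^2(V_n)$ given by $S_n(f)\delta_x=\sum_g f(g)\delta_{g\cdot x}$, and let $\lambda(f)$ be the left convolution by $f$ on $\ell^2(\cG)$. Their \emph{singular radii} are
$$\sigma_n(f)=\|S_n(f)_{|\ind^\perp}\|_{2\to2}\quad\text{and}\quad\sigma(f)=\|\lambda(f)\|_{2\to2}.$$
As in \cite{BL}, we say that the actions \emph{converge strongly} if $\sigma_n(\bq)\to\sigma(\bq)$ for every finitely supported probability vector $\bq$. Uniformly random actions of free groups \cite{BC} and of surface groups \cite{MPvH} have this property in probability. When $\cG$ is finitely generated, $|g|$ denotes a word length and $B_R=\{g:|g|\le R\}$. The group has the \emph{rapid decay} (RD) property if, for some $C$,
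\begin{equation}\label{eq:RD}
\sigma(f)\le C(1+R)^C\|f\|_2\qquad\text{for all $R$ and all $f\ge0$ supported in $B_R$.}
\end{equation}
Hyperbolic groups have this property \cite{Ha,Jo,dlH}.

Lubetzky and Peres \cite{LP} proved that the simple random walk on Ramanujan graphs has cutoff at the \emph{entropic time} $(\log n)/\fh$ (see \cite{Oz} for a later proof by entropy). Bordenave and Lacoin found the following counterpart for general groups.

\begin{theorema}[\cite{BL}]\label{th:BL}
Let $\cG$ be a finitely generated group with the RD property, and let $\bp$ be a finitely supported probability vector such that $\lambda(\bp)$ has spectral radius less than one. For strongly convergent actions and all $\veps\in(0,1)$, we have $\max_x\Tm(x,\veps)/\log n\to1/\fh$.
\end{theorema}

\subsection*{Minimal mixing time without rapid decay.}
The RD property fails as soon as $\cG$ has a finitely generated amenable subgroup of superpolynomial growth \cite{Jo}, even if the walk rarely visits that subgroup. Our first result covers many such groups.

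An isometric action of $\cG$ is \emph{acylindrical} if for every $s$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ elements of $\cG$ move both points by at most $s$. The group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space \cite{Os}. Examples include non-elementary hyperbolic and relatively hyperbolic groups, and the free product of any two infinite groups.

\begin{theorem}\label{th:main}
Let $\cG$ be a countable group and let $\bp$ be a probability vector with $H(\bp)<\infty$ and $\fh>0$. Assume that one of the following holds.
\begin{itemize}
\item[(a)] $\cG$ is finitely generated, has the RD property, and $\sum_g p_g\log(1+|g|)<\infty$.
\item[(b)] $\cG$ is acylindrically hyperbolic and the support of $\bp$ generates $\cG$ as a semigroup.
\end{itemize}
Then for every strongly convergent sequence of actions and every $\veps\in(0,1)$, uniformly in $x\in V_n$,
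\begin{equation}\label{eq:cutoff}
\lim_{n\to\infty}\frac{\Tm(x,\veps)}{\log n}=\frac1\fh.
\end{equation}
\end{theorem}

A spectral radius less than one forces $\fh>0$ \cite[Section 2.1]{BL}, so case (a) contains Theorem \ref{th:BL}. In case (b), $\fh>0$ holds automatically by non-amenability, and no moment is required.

\begin{remark}
Case (b) applies to groups without RD which do have strongly convergent actions. Let $A,B$ be infinite, finitely generated, residually finite amenable groups. They have finite quotients $A_k,B_k$ whose regular representations converge strongly, with complex coefficients, to those of $A,B$ \cite[Section 2.1]{Ma}. By \cite{Sk}, the same is true of $A_k*B_k$ and $A*B$. Each $A_k*B_k$ has strongly convergent actions \cite{BJ}, and a diagonal argument gives such actions for $A*B$. This group does not have RD if $A$ is, for instance, a lamplighter group or the Baumslag--Solitar group $BS(1,2)$.
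\end{remark}

One might hope that no assumption on the group is needed. This is false, even if one only asks for cutoff at some time. Let $\dF$ be the free group on two generators and write $\dZ_m=\dZ/m\dZ$.

\begin{theorem}\label{th:counter}
The group $\cG=\dF\times(\dZ_2\wr\dZ^3)$ has a strongly convergent sequence of actions and a symmetric, finitely supported, generating probability vector $\bp$ such that, for some $\veps\in(0,1/2)$,
$$\liminf_{n\to\infty}\frac{\min_x\Tm(x,\veps)}{\max_x\Tm(x,2/3)}>1.$$
\end{theorem}

Expanders without cutoff were constructed in \cite{LS2}. The point of Theorem \ref{th:counter} is that every hypothesis of Theorem \ref{th:BL} holds except RD. The example uses an amenable normal subgroup. We do not know whether \eqref{eq:cutoff} can fail for a generating walk on a group with no such subgroup other than $\{e\}$.

\subsection*{Gaussian profile for color covered random walks.}
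We turn to the second order term. In order to include lifts of graphs, we work with colored walks, as in \cite[Section 6]{BL}. Now $\bp=(p_g)$ is a finitely supported family of nonnegative $r\times r$ matrices whose sum is stochastic, irreducible and aperiodic, with invariant law $\mu$. The chain $(\cX_t,U_t)$ on $\cG\times\{1,\dots,r\}$ starts with $\cX_0=e$ and jumps from $(g,u)$ to $(g'g,v)$ with probability $p_{g'}(u,v)$. We write $\dP_u$ for its law when $U_0=u$, and set
$$p_t^{uv}(g)=\dP_u(\cX_t=g,\,U_t=v),\qquad I_t=-\log p_t^{U_0U_t}(\cX_t),\qquad\fh=\lim_{t\to\infty}\dE_u[I_t]/t.$$
The quantities $d_n$ and $\Tm$ now refer to the chain $(\cX_t\cdot x,U_t)$ and its invariant law $\pi_n\otimes\mu$. Taking $r=1$ gives back the previous setting.

The precision we aim for calls for a quantitative spectral assumption.

\begin{definition}\label{def:meso}
Possibly random actions of a finitely generated group \emph{converge strongly at mesoscopic scale} if, for some $\theta>1/2$,
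$$\sup_\bq\dP\big(\sigma_n(\bq)>2\sigma(\bq)\big)=o(1/\log n),$$
where the supremum is over the probability vectors supported in the ball of radius $(\log n)^\theta$.
\end{definition}

Let $Z$ be a standard normal variable and define $z_\veps$ by $\dP(Z>z_\veps)=\veps$.

\begin{theorem}\label{th:profile}
Let $\cG$ be a finitely generated group with the RD property and let $\bp$ be a colored walk with $\fh>0$. Then $\fv=\lim_t\sqrt{\Var_u(I_t)/t}$ exists and does not depend on $u$. If the actions converge strongly at mesoscopic scale, then for every $\veps\in(0,1)$, in probability and uniformly in the initial state,
\begin{equation}\label{eq:profile}
\Tm(\cdot,\veps)=\frac{\log n}{\fh}+\frac{\fv z_\veps}{\fh^{3/2}}\sqrt{\log n}+o(\sqrt{\log n}).
\end{equation}
Moreover $\fv>0$ if there is $k\ge1$ with $p_k^{uu}(e)>0$ for all $u$, in particular if the walk is lazy or reversible.
\end{theorem}

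\begin{corollary}\label{cor:random}
Let $\cG$ be a free group of finite rank at least two, or the fundamental group of a closed orientable surface of genus at least two. Let it act on $\{1,\dots,n\}$ through a uniformly random homomorphism to the symmetric group. Then \eqref{eq:profile} holds for every colored walk with $\fh>0$.
\end{corollary}

The walk on a uniform random $n$-lift of a weighted graph is of this form: the colors are the vertices of the base graph, and there is one free generator per edge. For this model Conchon-Kerjan \cite{CK} obtained a window of order $\sqrt{\log n}$ and conjectured the Gaussian profile, which Corollary \ref{cor:random} establishes. For the simple random walk on regular graphs, \eqref{eq:profile} is known for random graphs \cite{LS}, Ramanujan graphs \cite{LP} and long-range expanders \cite{Al}. In those cases $I_t$ is essentially a multiple of the distance to the root of a tree. For a general group with RD we have no such description, and we derive a central limit theorem for $I_t$ from \eqref{eq:RD} itself (Proposition \ref{prop:CLT}). The closest results that we know are the central limit theorems for the Green metric under hyperbolicity assumptions \cite{Bj,MS}, and the first order relations between RD and entropy in \cite{ALSW}.

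\subsection*{Gaussian profile for the anisotropic random walk.}
Let $d\ge3$, let $i\mapsto i^*$ be an involution of $\{1,\dots,d\}$, and let $\cG=\langle g_1,\dots,g_d\mid g_ig_{i^*}=e\rangle$. Its Cayley graph is the $d$-regular tree. Let $\bp$ be supported on the generators and give mass $p_i=p_{i^*}>0$ to $g_i$. Bordenave and Lacoin associate with $\bp$ another vector $\bp'$ of the same kind (see \eqref{eq:square} below), and prove that the single condition $\sigma_n(\bp')\to\sigma(\bp')$ implies \eqref{eq:cutoff}. They point out in \cite[Section 5.4]{BL} that their method leads to an error of order $(\log n)^{2/3}$, which is too large to see the profile. Our last result gives the profile under the rate that they require in the isotropic case.

\begin{theorem}\label{th:aniso}
In this setting, assume that $\eta_n:=\max(0,\sigma_n(\bp')-\sigma(\bp'))$ tends to zero. Then for every $\veps\in(0,1)$, uniformly in $x\in V_n$,
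$$\Tm(x,\veps)=\frac{\log n}{\fh}+\frac{\fv z_\veps}{\fh^{3/2}}\sqrt{\log n}+o(\sqrt{\log n})+O(\sqrt{\eta_n}\log n).$$
In particular \eqref{eq:profile} holds, with $\fv>0$, if $\eta_n=o(1/\log n)$.
\end{theorem}

\subsection*{Organization of the paper}
Section \ref{sec:prel} reduces \eqref{eq:cutoff} to a rapid decay inequality on sets which are typical for the walk. Section \ref{sec:acyl} proves this inequality and Theorem \ref{th:main}. Section \ref{sec:counter} contains the example of Theorem \ref{th:counter}. Theorem \ref{th:profile} and Corollary \ref{cor:random} are proved in Section \ref{sec:profile}, and Theorem \ref{th:aniso} in Section \ref{sec:aniso}.

\subsection*{Notation}
The letters $c,C$ denote positive constants which may change from line to line. They may depend on the group and on the walk, but not on $n$ or $t$. We set $\check f(g)=f(g^{-1})$. An event holds \emph{with high probability} if its probability tends to one.

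\section{Preliminaries}\label{sec:prel}

\subsection{General bounds}
The singular radius $\sigma_n$ is submultiplicative for convolution, and $\sigma_n(f)\le\|f\|_1$. For nonnegative functions $f$ on $\cG$ and $\phi$ on $V_n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\big\|S_n(f)\phi-\|f\|_1\|\phi\|_1\,\pi_n\big\|_1\le\sqrt n\,\sigma_n(f)\|\phi\|_2.
\end{equation}
For a probability vector $\bq$ we have $(\check\bq*\bq)^{*t}(e)\le\langle\delta_x,S_n(\check\bq*\bq)^t\delta_x\rangle\le 1/n+\sigma_n(\bq)^{2t}$. Letting $n$ and then $t$ tend to infinity, we get $\liminf_n\sigma_n(\bq)\ge\sigma(\bq)$. Thus only the upper bound needs to be checked in the definition of strong convergence.

We use the entropic lower bound of \cite[Section 2.1]{BL} in the following form, which is valid with or without colors: for all $y>0$,
\begin{equation}\label{eq:lower}
d_n(\cdot,t)\ge\dP(I_t\le\log n-y)-e^{-y}.
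\end{equation}
Indeed, at most $ne^{-y}$ states of the covering walk have probability at least $e^y/n$ at time $t$, and their image has stationary measure at most $e^{-y}$.

\subsection{Mixing time from typical rapid decay}

\begin{definition}\label{def:TRD}
A probability vector $\bp$ has \emph{typical rapid decay} if for every $\eta>0$ there are sets $A_t\subset\cG$ with $\bp^{*t}(A_t)\to1$ such that, for all large $t$, we have $\sigma(f)\le e^{\eta t}\|f\|_2$ for every $f\ge0$ with finite support in $A_t$.
\end{definition}

\begin{proposition}\label{prop:TRD}
Assume that $H(\bp)<\infty$, that $\fh>0$ and that $\bp$ has typical rapid decay. Then \eqref{eq:cutoff} holds, uniformly in $x$, for every strongly convergent sequence of actions.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:SMB} and \eqref{eq:lower}. For the upper bound, fix $0<\eta<\min(1,\fh)/4$. By \eqref{eq:SMB}, for $L$ large there is a finite set $A\subset A_L$ with $\alpha:=\bp^{*L}(A)\ge1-\eta$ on which $\bp^{*L}\le e^{-(\fh-\eta)L}$. The probability vector $\bq=\alpha^{-1}\bp^{*L}\ind_A$ satisfies $\sigma(\bq)\le e^{\eta L}\|\bq\|_2\le\sqrt2\,e^{-(\fh-3\eta)L/2}$. Hence we may fix $L$ so that, for all large $n$,
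$$\sigma_n(\bq)\le e^{-(\fh-4\eta)L/2}.$$
Write $\bp^{*L}=\alpha\bq+(1-\alpha)\bq'$ with $\bq'$ a probability vector. Then $\bp^{*kL}$ is a mixture of convolutions of $k$ factors $\bq$ or $\bq'$, and the number of factors $\bq$ is binomial. Since $\sigma_n(\bq')\le1$, \eqref{eq:CS} yields
$$d_n(x,kL)\le\dP\big(\mathrm{Bin}(k,\alpha)<(1-2\eta)k\big)+\sqrt n\,e^{-(1-2\eta)(\fh-4\eta)kL/2}.$$
Both terms tend to zero if $kL\ge(1+\eta)\log n/((1-2\eta)(\fh-4\eta))$. We conclude by letting $\eta\to0$.
\end{proof}

\section{Acylindrically hyperbolic groups: proof of Theorem \ref{th:main}}\label{sec:acyl}

\subsection{Proof strategy}
We show that if $g$ is a typical position of the walk and $z$ is arbitrary, then $g$ splits into two factors. The first can almost be read from $gz$, and the second from $z$.

\begin{proposition}\label{prop:factor}
Assume $H(\bp)<\infty$ and (b), and let $\veps>0$. For all large $t$ there are a set $A_t\subset\cG$, with $\bp^{*t}(A_t)\to1$, and sets $\Pi(g)$, $g\in A_t$, and $\cC(y)$, $y\in\cG$, each with at most $e^{\veps t}$ elements, such that the following holds. For every $g\in A_t$ and $z\in\cG$ we can write
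$$g=ab\qquad\text{with}\qquad a\in\Pi(g)\cap\cC(gz)\quad\text{and}\quad b^{-1}\in\cC(z).$$
\end{proposition}

A factorization of this kind gives a norm bound by the centroid argument of Chatterji and Ruane \cite{CR} and Sapir \cite{Sa}. We first deduce the theorem, and prove Proposition \ref{prop:factor} afterwards.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:TRD}, it suffices to check typical rapid decay. In case (a), the Borel--Cantelli lemma gives $\max_{j\le t}\log(1+|\xi_j|)=o(t)$, hence $|\cX_t|\le e^{o(t)}$, almost surely. By \eqref{eq:RD} we may take for $A_t$ the ball of radius $e^{\veps t}$, with $\veps$ small.

In case (b), let $f\ge0$ have finite support in $A_t$ and let $\phi,\psi\in\ell^2(\cG)$ be nonnegative. To each pair $(g,z)$ we associate the triple $(a,b,c)$, where $g=ab$ is given by Proposition \ref{prop:factor} and $c=bz$. This map is injective, so
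$$\langle\lambda(f)\phi,\psi\rangle=\sum_{g,z}f(g)\phi(z)\psi(gz)\le\sum_{a,b,c}\alpha(a,b)\beta(b,c)\gamma(c,a),$$
where
$$\alpha(a,b)=f(ab)\ind_{\{a\in\Pi(ab)\}},\quad\beta(b,c)=\phi(b^{-1}c)\ind_{\{b^{-1}\in\cC(b^{-1}c)\}},\quad\gamma(c,a)=\psi(ac)\ind_{\{a\in\cC(ac)\}}.$$
The last sum is the trace of a product of three matrices, so it is at most the product of their Hilbert--Schmidt norms. These are at most $e^{\veps t/2}$ times $\|f\|_2$, $\|\phi\|_2$ and $\|\psi\|_2$ respectively. Therefore $\sigma(f)\le e^{3\veps t/2}\|f\|_2$.
\end{proof}

\subsection{Good times}
By \cite[Theorems 1.1 and 1.2]{Os}, $\cG$ has a possibly infinite generating set whose Cayley graph is hyperbolic, and on which the action is acylindrical and contains two independent loxodromic elements. Let $d$ be the corresponding left-invariant, integer-valued metric on $\cG$. Set $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. There is $\delta\ge0$ such that for all $w,x,y,z$,
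\begin{equation}\label{eq:hyp}
(x|y)_w\ge\min\{(x|z)_w,(y|z)_w\}-\delta.
\end{equation}
We use one fact about random walks, due to Maher and Tiozzo \cite[Theorem 1.1]{MT}. If a countable group of isometries of a separable hyperbolic space contains two independent loxodromic elements, and the step distribution generates it as a semigroup, then the random walk converges almost surely to a point of the Gromov boundary, and the law of this point has no atom.

Let $(\xi_j)_{j\in\dZ}$ be independent with law $\bp$. Define $(W_j)_{j\in\dZ}$ by $W_0=e$ and $W_j=W_{j-1}\xi_j$, so that $W_t$ has law $\bp^{*t}$ for $t\ge0$. The sequence
$$D_k=\sup_{i\le k\le j}(W_i|W_j)_{W_k}$$
is stationary and ergodic. It is almost surely finite. Indeed, $(W_i|W_j)_e\le\min\{d(e,W_i),d(e,W_j)\}$, so $D_0=\infty$ would force the limits of $W_j$ as $j\to+\infty$ and $j\to-\infty$ to coincide. These limits are independent and have no atom.

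Fix $\eta\in(0,1/2)$. Given $\ell>0$ and a finite set $F\subset\cG$, we call the time $k$ \emph{good} if $D_k\le\ell$. We call the step from $j-1$ to $j$ \emph{regular} if both times are good and $\xi_j\in F$. Set $\zeta_j=\star$ if this step is regular and $\zeta_j=\xi_j$ otherwise. As $\ell\to\infty$ and $F\uparrow\cG$, we have $\dP(\zeta_1=\star)\to1$, while $\dP(\zeta_1=g)\le p_g$. Since $H(\bp)<\infty$, the entropy of $\zeta_1$ tends to zero by dominated convergence. We fix $\ell$ and $F$ so that this entropy is less than $\eta$ and $\dP(D_0\le\ell)>0$.

The next lemma takes the place of a moment assumption. The idea of pinning down distances by recording the irregular steps comes from the work of Chawla, Forghani, Frisch and Tiozzo on the Poisson boundary \cite{CFFT}.

\begin{lemma}\label{le:dist}
For all large $t$ there is a deterministic set $\cD_t$ of at most $e^{2\eta t}$ integers which, with high probability, contains $d(W_i,W_j)$ for all $0\le i\le j\le t$.
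\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\zeta_1$. By the ergodic theorem, $\prod_{j=1}^t\nu(\zeta_j)\ge e^{-\eta t}$ with high probability. At most $e^{\eta t}$ sequences $(\zeta_1,\dots,\zeta_t)$ satisfy this inequality.

Cut $[i,j]$ at the endpoints of the regular steps which it contains, obtaining $i=k_0<\dots<k_m=j$. The times $k_1,\dots,k_{m-1}$ are good, so $d(W_i,W_{k_{l+1}})\ge d(W_i,W_{k_l})+d(W_{k_l},W_{k_{l+1}})-2\ell$. Thus $d(W_i,W_j)$ is within $2\ell t$ of $\sum_l d(W_{k_{l-1}},W_{k_l})$. Each term of this sum comes either from one regular step, and is then at most $\max_{g\in F}d(e,g)$, or from a run of irregular steps, and is then a function of $(\zeta_1,\dots,\zeta_t)$. So this sequence and the pair $(i,j)$ leave $O(t)$ possible values for $d(W_i,W_j)$. In total there are $O(t^3e^{\eta t})$ values.
\end{proof}

\subsection{Proof of Proposition \ref{prop:factor}}
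Set $\ell'=2\ell+\delta$, and let $R,N$ be given by acylindricity for $s=2\ell'+2\delta$. Almost surely there are infinitely many positive good times, and $d(e,W_j)\to\infty$. Hence we can fix $m\ge1$ and $w\in\cG$ with $d(e,w)\ge R$ such that, with positive probability, $0$ and $m$ are good and $W_m=w$. We call $[k,k+m]$ a \emph{gate} if $k$ and $k+m$ are good and $W_{k+m}=W_kw$.

Let $M_t$ be the set of products $g_1\cdots g_l$ with $0\le l\le t$ and $p_{g_1}\cdots p_{g_l}\ge e^{-(2H(\bp)+1)\eta t}$. It contains $e$, and $\#M_t\le(t+1)e^{(2H(\bp)+1)\eta t}$. Let $E_t$ be the event that:
\begin{itemize}
\item[(i)] $d(W_i,W_j)\in\cD_t$ for all $0\le i\le j\le t$;
\item[(ii)] every open subinterval of $[0,t]$ of length $\eta t$ contains a gate;
\item[(iii)] $W_i^{-1}W_j\in M_t$ whenever $0\le i\le j\le t$ and $j-i\le2\eta t$.
\end{itemize}
By the ergodic theorem, the number of gates up to time $k$ and the sum $-\sum_{j=1}^k\log p_{\xi_j}$ are almost surely linear in $k$ up to an error $o(t)$, uniformly in $k\le t$. Together with Lemma \ref{le:dist}, this gives $\dP(E_t)\to1$.

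Let $A_t$ be the set of values taken by $W_t$ on $E_t$. For each $g\in A_t$, fix one trajectory in $E_t$ with $W_t=g$ and let $\Pi(g)=\{W_0,\dots,W_t\}$. Finally set $\cC(y)=\cC_0(y)M_t$, where
$$\cC_0(y)=\{e\}\cup\big\{a:\ (e|y)_a\le\ell',\ (e|y)_{aw}\le\ell',\ d(e,a)\in\cD_t,\ d(e,aw)\in\cD_t\big\}.$$

We first bound the size of $\cC_0(y)$. Suppose that $(e|y)_x\le\ell'$, $(e|y)_{x'}\le\ell'$ and $d(e,x)=d(e,x')=l$. Then $(x|y)_e=l-(e|y)_x\ge l-\ell'$, and likewise for $x'$. By \eqref{eq:hyp}, $(x|x')_e\ge l-\ell'-\delta$, that is, $d(x,x')\le s$. So if $a,a'\in\cC_0(y)\setminus\{e\}$ give the same pair of distances, then $a'a^{-1}$ moves both $a$ and $aw$ by at most $s$. As $d(a,aw)\ge R$, we get $\#\cC_0(y)\le1+Ne^{4\eta t}$. If $\eta$ was chosen with $(2H(\bp)+5)\eta<\veps$, the sets $\cC(y)$ and $\Pi(g)$ have the required size for large $t$.

Now let $g\in A_t$, with its trajectory, let $z\in\cG$ and set $y=gz$. Let $k^*$ be the largest $k\in[0,t]$ such that $(e|y)_{W_k}\le\ell+\delta$; this inequality holds for $k=0$. If $k\in[0,k^*]$ is good, the triangle inequality gives
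\begin{equation}\label{eq:left}
(e|y)_{W_k}\le(e|W_{k^*})_{W_k}+(e|y)_{W_{k^*}}\le\ell'.
\end{equation}
If $k\in(k^*,t]$ is good, then $(e|g)_{W_k}\le\ell$ and $(e|y)_{W_k}>\ell+\delta$. By \eqref{eq:hyp} and left invariance,
\begin{equation}\label{eq:right}
(e|z)_{g^{-1}W_k}=(g|y)_{W_k}\le\ell+\delta\le\ell'.
\end{equation}
If $k^*\le\eta t$, set $i=0$. Otherwise choose a gate $[i,i+m]\subset(k^*-\eta t,k^*)$. In both cases $W_i\in\cC_0(y)$, by \eqref{eq:left} and (i). If $k^*\ge t-\eta t$, set $j=t$. Otherwise choose a gate $[j,j+m]\subset(k^*,k^*+\eta t)$. In both cases $g^{-1}W_j\in\cC_0(z)$, by \eqref{eq:right} and (i). Since $0\le j-i\le2\eta t$, (iii) gives $W_j\in\cC_0(y)M_t$. So $a=W_j$ and $b=W_j^{-1}g$ have the required properties. \qed

\section{Strong convergence without cutoff: proof of Theorem \ref{th:counter}}\label{sec:counter}

\subsection{The construction}
Let $\Lambda=\dZ_2\wr\dZ^3$, an amenable group. We let it act through the lamplighter group of a thin torus. At the relevant time, the range of the lamplighter has the same order as $\log n$ and is not concentrated. (See \cite{PR} for the role of the range in the mixing of finite lamplighter groups.) For a large integer $m$, set
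$$\dT=\dZ_{m^2}\times\dZ_m\times\dZ_m,\qquad K=\dZ_2\wr\dT,\qquad N=2^{m^4},\qquad V_n=\{1,\dots,N\}\times K.$$
Then $\#K\le N^2$ and $\log n=(2+o(1))m^4\log2$. Let $a\mapsto\bar a$ be the homomorphism $\Lambda\to K$ which projects the position and sums the lamps over each fiber.

Let the two generators of $\dF$ act on $\{1,\dots,N\}$ by independent uniform permutations, and let $\Gamma$ be the resulting $4$-regular Schreier graph. Give each of its $2N$ oriented edges an independent uniform label in $K$, and give the reversed edge the inverse label. A reduced word $w\in\dF$, read from right to left, defines a non-backtracking path from $x$ to $w\cdot x$. Let $c(w,x)$ be the product of the labels along this path, with later labels on the left. Then $\cG=\dF\times\Lambda$ acts on $V_n$ by
\begin{equation}\label{eq:action}
(w,a)\cdot(x,k)=\big(w\cdot x,\ c(w,x)\,k\,\bar a^{-1}\big).
\end{equation}

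\begin{proposition}\label{prop:twist}
For each finitely supported probability vector $\bq$ on $\cG$, $\sigma_n(\bq)\to\sigma(\bq)$ in probability.
\end{proposition}

The proof is postponed to Section \ref{sec:twist}. Both $\sigma_n$ and $\sigma$ are $1$-Lipschitz on $\ell^1(\cG)$. So a diagonal argument over the vectors with rational entries provides one realization for each $m$ such that the resulting deterministic sequence converges strongly.

\subsection{Absence of cutoff}
Fix such a sequence and take $\bp=\bp_\dF\otimes\bp_\Lambda$. Here $\bp_\dF$ is the simple random walk, whose entropy rate is $\fh_0=\frac12\log3$. A step of $\bp_\Lambda$ randomizes the current lamp, moves by a uniform element of $\{-1,0,1\}^3$, and randomizes the new current lamp. The vector $\bp$ is symmetric, and it is generating because $\bp_\Lambda$ charges the unit.

The group $K$ acts freely on $V_n$ by right multiplication of the second coordinate, and this commutes with the action of $\dF$. By \eqref{eq:action}, the position of the walk at time $t\ge1$ is
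$$Y_t\,\chi_t\,y_t .$$
Here $Y_t$ is the $\bp_\dF$-walk on $V_n$, and $\chi_ty_t\in K$ is an independent lamplighter walk with position $y_t\in\dT$. Given $(y_s)_{s\le t}$, the configuration $\chi_t$ is uniform on the subgroup $\dZ_2^{R_t}$, where $R_t=\{y_0,\dots,y_t\}$.

For $s\ge1$ we have $\dP(y_s=0)\le C(s^{-1/2}+m^{-2})(s^{-1/2}+m^{-1})^2$, and the sum of these bounds over $s\le m^4$ is at most $C$. So the number $J$ of pairs $1\le s,s'\le m^4$ with $y_s=y_{s'}$ has mean at most $Cm^4$. The Cauchy--Schwarz inequality gives $\#R_{m^4}\ge m^8/J$. Hence there is $\beta\in(0,1)$ such that $\dP(\#R_{m^4}\ge\beta m^4)\ge1/2$ for all large $m$. Set
$$t^-=\Big\lfloor\frac{(2-\beta/2)m^4\log2}{\fh_0}\Big\rfloor,\qquad t^+=\Big\lfloor\frac{(2-\beta/4)m^4\log2}{\fh_0}\Big\rfloor,$$
and note that $m^4\le t^-\le t^+\le3m^4$.

Given $(y_s)_{s\le t}$, the distance from the law of $Y_t\chi_ty_t$ to $\pi_n$ equals the distance to equilibrium of the $\bp_\dF$-walk on the orbit space $V_n/\dZ_2^{R_t}$. This space has $n2^{-\#R_t}\ge N$ points, and its singular radii are at most those of $V_n$. So any sequence of such spaces converges strongly as a sequence of actions of $\dF$. We apply Theorem \ref{th:main} to the sequence given by the worst set $R$ with $\#R\ge\beta m^4$. It shows that the distance at time $t^-$ tends to zero uniformly over these sets. Therefore
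$$\limsup_{n\to\infty}\max_x d_n(x,t^-)\le1/2.$$

On the other hand, by Donsker's theorem there is $c_0>0$ such that, with probability at least $c_0$, the first coordinate of $y_s$ stays within $\beta m^2/20$ of zero up to time $3m^4$. On this event $\chi_{t^+}y_{t^+}$ lies in a fixed set of size $2^{(\beta/10+o(1))m^4}$. By \eqref{eq:SMB}, with high probability $Y_{t^+}$ lies in a fixed set of size at most $2^{(2-\beta/4+o(1))m^4}$. The product of the two sizes is $o(n)$, so
$$\liminf_{n\to\infty}\min_x d_n(x,t^+)\ge c_0.$$
Since $t^+/t^-$ has a limit larger than one, Theorem \ref{th:counter} follows with $\veps=c_0/3$. \qed

\subsection{Proof of Proposition \ref{prop:twist}}\label{sec:twist}
As in \cite{MOP}, we apply the trace method to random labels on a graph whose short cycles are far apart. Repeated subwords are handled by the Cauchy--Schwarz inequality, in the spirit of \cite{Fr,CGTV}.

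Replacing $\bq$ by $\check\bq*\bq$, we may assume that $\bq$ is symmetric. Let $\bq_0$ be its projection on $\dF$, supported in the ball $B_b$ of $\dF$. Since $\Lambda$ is amenable, Kesten's theorem \cite{Ke} gives $\sigma(\bq)=\sigma(\bq_0)=:\sigma$. The functions on $V_n$ which depend only on the first coordinate form an invariant subspace. By \cite{BC}, the norm of $S_n(\bq)$ on those with zero mean tends to $\sigma$ in probability. It remains to bound the restriction $T$ of $S_n(\bq)$ to the orthogonal complement of this subspace. Counting fixed points, we find
$$\tr T^t=\sum_{(w,a)}\bq^{*t}(w,a)\sum_{x:\,w\cdot x=x}\big(\#\{k\in K: c(w,x)=k\bar ak^{-1}\}-1\big).$$
If the path of $w$ from $x$ uses some edge exactly once, then $c(w,x)$ is uniform given $\Gamma$ and the bracket has mean zero. Let $\cW_x$ be the set of the other reduced words. Then
\begin{equation}\label{eq:trace}
\dE[\tr T^t\mid\Gamma]\le N^3\max_x\bq_0^{*t}(\cW_x).
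\end{equation}

Let $\ell=\lfloor(\log N)/30\rfloor$. Exploring a ball of radius $5\ell$ in $\Gamma$ reveals $O(3^{5\ell})$ edges, each of which closes a cycle with conditional probability $O(3^{5\ell}/N)$. Two cycles are closed with probability $O(3^{20\ell}/N^2)=o(1/N)$. So, with high probability,
\begin{equation}\label{eq:tangle}
\text{every connected subgraph of $\Gamma$ with at most $5\ell$ edges has at most one cycle,}
\end{equation}
where loops and double edges count as cycles.

\begin{lemma}\label{le:double}
Let $\kappa$ be a positive even integer and $t=\kappa\ell$. There is $C=C(\kappa,\bq_0)$ such that, for $N$ large, \eqref{eq:tangle} implies $\bq_0^{*t}(\cW_x)\le\ell^C\sigma^t$ for all $x$.
\end{lemma}

By \eqref{eq:trace}, the lemma and Markov's inequality, $\|T\|^t\le N^4\ell^C\sigma^t$ with high probability. This gives $\|T\|\le(e^{120/\kappa}+o(1))\sigma$, and Proposition \ref{prop:twist} follows since $\kappa$ is arbitrary.

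\begin{proof}[Proof of Lemma \ref{le:double}]
In this proof, \emph{bounded} means bounded in terms of $\kappa$ and $b$. The empty word contributes at most $\sigma^t$, and words longer than $bt$ contribute nothing.

Call a cycle \emph{short} if its length is at most $2\ell$, and let $\Gamma'$ be $\Gamma$ without the edges of the short cycles. By \eqref{eq:tangle}, short cycles are vertex-disjoint, and a nonempty non-backtracking path in $\Gamma'$ with both ends on short cycles has length more than $\ell$. Hence the path of $w\in\cW_x$ can be cut into a bounded number of \emph{arcs}, each turning around one short cycle, and \emph{pieces}, each contained in $\Gamma'$ and of length at most $\ell$.

The girth of $\Gamma'$ exceeds $2\ell$. So each piece is a simple path, and the intersection of two pieces is empty or a path, possibly a single vertex. Mark the endpoints of all pieces and of all these intersections, and cut every piece at every marked vertex on it. We obtain a bounded number of \emph{segments}, and two segments which share an edge are equal up to orientation. Since $w\in\cW_x$, every segment occurs at least twice.

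Thus $w=v_k\cdots v_1$ without cancellation, with $k$ bounded. Each index $j$ either corresponds to an arc, or belongs to a class of at least two indices on which $v_j=u^{\pm1}$ for a common word $u$. The \emph{pattern} of $w$ consists of $k$, the classes, the signs, and the length and direction of each arc (with respect to fixed orientations of the short cycles). There are at most $\ell^C$ patterns. The pattern and the words $u$ determine $v_1,\dots,v_k$, since the path can be rebuilt step by step from $x$.

Consider a $\bq_0$-walk from $e$ to $w$ in the tree. For $j<k$, when it first enters the subtree rooted at $v_j\cdots v_1$, it is within distance $b$ of this vertex. These entrance times are nondecreasing in $j$. Therefore
$$\bq_0^{*t}(w)\le\sum_{s_1+\dots+s_k=t}\ \prod_{j=1}^kQ_{s_j}(v_j),\qquad\text{where } Q_s(v)=\sum_{a,a'\in B_b}\bq_0^{*s}(ava').$$
We have $\|Q_s\|_\infty\le\|Q_s\|_2\le(\#B_b)^2\sigma^s$. Fix a pattern and $s_1,\dots,s_k$. Keep two factors in each class and bound all the others by their supremum. Then sum over the word $u$ of each class with the Cauchy--Schwarz inequality. The result is at most $(\#B_b)^{2k}\sigma^t$. Summing over the patterns and the at most $(t+1)^k$ choices of $(s_j)$ proves the lemma.
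\end{proof}

\section{The Gaussian profile: proof of Theorem \ref{th:profile}}\label{sec:profile}

\subsection{Proof strategy}
The information $I_t$ is always subadditive. We observe that, under RD, it is additive up to a logarithmic error, and this yields a central limit theorem. We then cut the trajectory into long blocks and sort each block by its information. This shows that the lower bound \eqref{eq:lower} is essentially an equality.

For $s\le t$, set $I_{s,t}=-\log p_{t-s}^{U_sU_t}(\cX_t\cX_s^{-1})$. As $\bp$ has finite support, $0\le I_{s,t}\le C(t-s)$. For integers $0\le i\le Ct$, define
$$f^{uv}_{t,i}=p_t^{uv}\,\ind_{\{e^{-i-1}<p_t^{uv}\le e^{-i}\}}.$$
This function has mass at most one and is supported in $B_{Ct}$. Hence, using \eqref{eq:RD},
\begin{equation}\label{eq:level}
\#\supp f^{uv}_{t,i}\le e^{i+1},\qquad\|f^{uv}_{t,i}\|_2\le e^{-i/2},\qquad\sigma(f^{uv}_{t,i})\le(t+2)^Ce^{-i/2}.
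\end{equation}

\subsection{A central limit theorem for the information}

\begin{lemma}\label{le:add}
For $0\le s\le t$, the defect $Y=I_s+I_{s,t}-I_t$ is nonnegative, and $\dP_u(Y>y)\le(t+2)^Ce^{-y/2}$ for all $u$ and $y>0$. In particular $\dE_u[Y^2]\le C\log^2(t+2)$.
\end{lemma}

\begin{proof}
The first claim follows from $p_t^{uw}(g'g)\ge p_s^{uv}(g)p_{t-s}^{vw}(g')$. Consider the event that $U_s=v$, $U_t=w$, $\lfloor I_s\rfloor=i$ and $\lfloor I_{s,t}\rfloor=j$. The law of $\cX_t$ restricted to this event is $f^{vw}_{t-s,j}*f^{uv}_{s,i}$. By \eqref{eq:level}, its $\ell^2$ norm is at most $(t+2)^Ce^{-(i+j)/2}$. If in addition $Y>y$, then $\cX_t$ lies in $\{g:p_t^{uw}(g)>e^{y-i-j-2}\}$, a set with at most $e^{i+j+2-y}$ elements. By the Cauchy--Schwarz inequality, this has probability at most $(t+2)^Ce^{1-y/2}$. It remains to sum over $v,w,i,j$.
\end{proof}

\begin{proposition}\label{prop:CLT}
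Let $\bp$ be a colored walk on a group with the RD property. There is $\fv\ge0$ such that, for every initial color $u$,
$$\dE_u[I_t]=\fh t+O(\log t),\qquad\frac{\Var_u(I_t)}t\to\fv^2,\qquad\frac{I_t-\fh t}{\sqrt t}\to\fv Z\ \text{ in law.}$$
If $\fh>0$ and there is $k\ge1$ with $p_k^{uu}(e)>0$ for all $u$, then $\fv>0$.
\end{proposition}

\begin{proof}
We start with the mean. Let $H_t=\sum_u\mu(u)\dE_u[I_t]$. This sequence is subadditive, so $H_t/t$ has a limit $\fh$. By Lemma \ref{le:add},
$$H_t-\fh t=\sum_{j\ge0}2^{-j-1}\big(2H_{2^jt}-H_{2^{j+1}t}\big)=O(\log t).$$
Choose $s=O(\log t)$ so that the law of $U_s$ is within $1/t$ of $\mu$. Then $\dE_u[I_{s,t}]=H_{t-s}+O(1)$ and $I_s=O(\log t)$. By Lemma \ref{le:add} again, $\dE_u[I_t]=\fh t+O(\log t)$.

For the fluctuations we use the dyadic argument of Mathieu and Sisto \cite{MS}. Let $\cJ_j$ be the family of intervals obtained by cutting $[0,t]$ at the multiples of $2^j$, and set
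$$\Sigma_j=\sum_{[s,s']\in\cJ_j}\big(I_{s,s'}-\dE_u[I_{s,s'}]\big).$$
For $2^j\ge t$ we have $\Sigma_j=I_t-\dE_u[I_t]$. The difference $\Sigma_j-\Sigma_{j+1}$ is the centered sum of at most $t2^{-j}$ defects $Y_l$, attached to consecutive intervals of $\cJ_{j+1}$. Given the past at the start of its interval, the law of $Y_l$ depends only on the current color, and its second moment is at most $C(j+1)^2$. The color chain mixes exponentially fast, so $|\Cov(Y_l,Y_{l'})|\le C(j+1)^2e^{-c|l-l'|}$. Thus $\|\Sigma_j-\Sigma_{j+1}\|_{L^2}\le C(j+1)2^{-j/2}\sqrt t$. Summing these bounds, we find $\epsilon_j\to0$ such that, for all $t$,
\begin{equation}\label{eq:dyadic}
\big\|I_t-\dE_u[I_t]-\Sigma_j\big\|_{L^2}\le\epsilon_j\sqrt t.
\end{equation}
Fix $j$. Up to a bounded term, $\Sigma_j$ is a centered additive functional of a finite irreducible aperiodic Markov chain, whose state lists the colors and increments in a block of length $2^j$. So $\Sigma_j/\sqrt t$ converges in law to $\fv_jZ$, with convergence of the variance, for some $\fv_j\ge0$ independent of $u$. By \eqref{eq:dyadic}, $|\fv_j-\fv_{j'}|\le\epsilon_j+\epsilon_{j'}$. Hence $\fv_j$ has a limit $\fv$, and \eqref{eq:dyadic} gives the two convergences.

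We finally prove positivity. Observing the walk every $k$ steps multiplies $\fh$ and $\fv^2$ by $k$, so we may assume $k=1$. For $\alpha>0$ small, $\bp=\alpha\,\delta_e\mathrm{Id}+(1-\alpha)\tilde\bp$, where $\tilde\bp$ is again a colored walk. Let $\tilde I_t$ and $\tilde\fh$ be its information and entropy rate. The $\bp$-walk at time $t$ is the $\tilde\bp$-walk at an independent time $N_t$, whose law $\nu$ is $\mathrm{Bin}(t,1-\alpha)$. The variable $\tilde I_{N_t}-\log\nu(N_t)-I_t$ is minus the logarithm of the conditional probability of the value $N_t$ given $(\cX_t,U_t)$. Both this variable and $-\log\nu(N_t)$ are nonnegative with mean at most $\log(t+1)$. Therefore $\dE|I_t-\tilde I_{N_t}|\le2\log(t+1)$. The first part of the proof gives $\dE[\tilde I_{N_t}\mid N_t]=\tilde\fh N_t+O(\log t)$. It follows that $\tilde\fh=\fh/(1-\alpha)>0$ and that, for large $t$,
$$\sqrt{\Var(I_t)}\ge\dE\big|\dE[I_t\mid N_t]-\dE[I_t]\big|\ge\tilde\fh\,\dE|N_t-\dE N_t|-O(\log t)\ge c\sqrt t.\qedhere$$
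\end{proof}

\subsection{Deducing the profile}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Fix a real $s$, with $s\ne0$ if $\fv=0$, and let $t=\lfloor(\log n)/\fh+s\sqrt{\log n}\rfloor$. Since $d_n$ is nonincreasing in time, it suffices to show that, in probability and uniformly in the initial state $(x,u_0)$,
\begin{equation}\label{eq:dn}
d_n((x,u_0),t)\to\dP(\fv Z>\fh^{3/2}s).
\end{equation}
The lower bound follows from Proposition \ref{prop:CLT} and \eqref{eq:lower} with $y=\log\log n$.

For the upper bound, fix $\beta\in(0,1/2)$ with $1-\beta<\theta$, and set $k=\lceil(\log n)^\beta\rceil$ and $L=\lfloor t/k\rfloor$. The $O(L)$ functions $f^{uv}_{L,i}$ are supported in the ball of radius $(\log n)^\theta$ for $n$ large. By Definition \ref{def:meso} and \eqref{eq:level}, with high probability they all satisfy
$$\sigma_n(f^{uv}_{L,i})\le2(L+2)^Ce^{-i/2}.$$
We fix an action with this property.

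The \emph{type} of a trajectory is $\omega=(u_l,i_l)_{1\le l\le k}$, where $u_l=U_{lL}$ and $i_l=\lfloor I_{(l-1)L,lL}\rfloor$. There are at most $L^{Ck}$ types. Set $|\omega|=\sum_li_l$ and $f_\omega=f^{u_{k-1}u_k}_{L,i_k}*\dots*f^{u_0u_1}_{L,i_1}$. The type $\omega$ has probability $m_\omega=\|f_\omega\|_1$, and the law of the finite chain at time $kL$ is $\sum_\omega S_n(f_\omega)\delta_x\otimes\delta_{u_k}$. We compare it with $\sum_\omega m_\omega\,\pi_n\otimes\delta_{u_k}$. This measure is the product of $\pi_n$ and the law of $U_{kL}$, so it is within $o(1)$ of $\pi_n\otimes\mu$. By \eqref{eq:CS},
$$\|S_n(f_\omega)\delta_x-m_\omega\pi_n\|_1\le\min\big\{2m_\omega,\ \sqrt n\,L^{Ck}e^{-|\omega|/2}\big\}.$$
For a large constant $C_1$, the types with $|\omega|\ge\log n+C_1k\log L$ contribute $o(1)$ in total. For the other types we use the bound $2m_\omega$. Since $I_{kL}\le|\omega|+k$ by subadditivity,
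$$d_n((x,u_0),t)\le\dP_{u_0}\big(I_{kL}\le\log n+C_1k\log L+k\big)+o(1).$$
Both $k\log L$ and $t-kL$ are $o(\sqrt{\log n})$, so Proposition \ref{prop:CLT} gives \eqref{eq:dn}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:random}}
These groups are hyperbolic, hence have RD, and we need only check Definition \ref{def:meso}. For $x\in M_D(\dC)\otimes\dC[\cG]$, let $\|x\|_n$ be its norm in the permutation representation restricted to $\ind^\perp$, and let $\|x\|$ be its norm in the regular representation. We use the following known estimate. There are $b,C>0$ such that, for all $D$, all nonzero self-adjoint $x$ supported in $B_1$ and all $\epsilon\in(0,1]$,
\begin{equation}\label{eq:rate}
\dP\big(\|x\|_n\ge(1+\epsilon)\|x\|\big)\le\frac{CD}{n\epsilon^b}.
\end{equation}
For surface groups this is \cite[Theorem 6.1]{MPvH}. For free groups it follows from \cite[Theorem 3.9]{CGTV}, with $b=9$, because the norm of $x$ in any unitary representation is at most $\#B_1\cdot\|x\|$.

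We reduce long words to \eqref{eq:rate} by Pisier's linearization \cite{Pi}; see \cite{BC2} for a similar quantitative use. Let $x=\sum_gx_g\otimes g$ be self-adjoint and supported in $B_{2\ell}$, with $\|x\|\le1$, so that $\|x_g\|\le1$ for all $g$. Let $m=\#B_\ell$, and let $N(g)$ be the number of pairs $(a,a')\in B_\ell^2$ with $a^{-1}a'=g$. The block matrix $Q=(x_{a^{-1}a'}/N(a^{-1}a'))_{a,a'\in B_\ell}$ is self-adjoint and has norm at most $m$. If $J$ is the column $(\mathrm{Id}_D\otimes a)_{a\in B_\ell}$, then $J^*QJ=x$ and $J^*J=m$. So $y=(Q+m)^{1/2}J$ satisfies $y^*y=x+m^2$. The element
$$x'=\frac1{\sqrt{1+m^2}}\begin{pmatrix}0&y\\y^*&0\end{pmatrix}$$
is self-adjoint and supported in $B_\ell$, its coefficients have size $(m+1)D$, and $\|x'\|\le1$. If $x$ has an eigenvalue at least $1+\epsilon$ in some finite-dimensional unitary representation, with $\epsilon\le1$, then $x'$ has an eigenvalue at least $(1+\epsilon/(1+m^2))^{1/2}\ge1+\epsilon/(6m^2)$ in the same representation.

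Now let $\bq$ be supported in the ball of radius $(\log n)^{2/3}$. The element $x=\check\bq*\bq/\sigma(\bq)^2$ is supported in $B_{2^j}$ for some $j$ with $2^j\le4(\log n)^{2/3}$. If $\sigma_n(\bq)>2\sigma(\bq)$, it has an eigenvalue at least $2$ on $\ind^\perp$. Applying the construction $j$ times leads to a deterministic element supported in $B_1$ for which the event in \eqref{eq:rate} occurs, with $D$ and $1/\epsilon$ at most
$$\prod_{i<j}6(\#B_{2^i})^2\le e^{C2^j}=n^{o(1)}.$$
Thus $\dP(\sigma_n(\bq)>2\sigma(\bq))\le n^{-1+o(1)}$, uniformly in $\bq$. \qed

\section{Anisotropic random walks: proof of Theorem \ref{th:aniso}}\label{sec:aniso}

\subsection{Proof strategy}
We keep the notation of Section \ref{sec:profile}, with a single color. The group is hyperbolic, so Lemma \ref{le:add} and Proposition \ref{prop:CLT} apply. We no longer control $\sigma_n(f_{L,i})$. Following \cite{BL}, we dominate $f_{L,i}$ by a resolvent of the $\bp'$-walk. Here the resolvent is truncated in space rather than in time, which gives the following bound for functions with small support.

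\begin{lemma}\label{le:small}
Let $L$ be large enough and $M=\lceil L^{5/4}\rceil$. If $\phi\ge0$ is a function on $V_n$ with $\#\supp\phi\le n\,d^{-M-1}L^{-2}$, then for all $i$,
$$\|S_n(f_{L,i})\phi\|_2\le CL^2e^{CL\sqrt{\eta_n}}e^{-i/2}\|\phi\|_2.$$
\end{lemma}

To keep supports small, we shorten the blocks as the walk approaches equilibrium. The lemma is proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{th:aniso}]
The lower bound follows from \eqref{eq:lower} and Proposition \ref{prop:CLT}. For the upper bound, let $\Delta_0=\log n$ and $\tau_0=0$. As long as $\Delta_l>(\log n)^{1/4}$, set
$$L_l=\lfloor\Delta_l^{3/4}\rfloor,\qquad\tau_{l+1}=\tau_l+L_l,\qquad i_l=\lfloor I_{\tau_l,\tau_{l+1}}\rfloor,\qquad\Delta_{l+1}=\Delta_l-i_l-1.$$
Let $k$ be the first index with $\Delta_k\le(\log n)^{1/4}$, and let $\tau=\tau_k$. Since $\bp^{*L}\le\sigma(\bp)^L$ and $\sigma(\bp)<1$, we have $cL_l\le i_l+1\le CL_l$. So, for $n$ large, $\Delta_k>0$ and $\Delta_l^{1/4}$ decreases by at least a constant at each step. Thus
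$$k\le C(\log n)^{1/4},\qquad\tau\le C\log n,\qquad I_\tau\le\sum_{l<k}(i_l+1)\le\log n.$$

The type $\omega=(i_0,\dots,i_{k-1})$ determines all the $L_l$, and hence $\tau$. Given $\omega$, set $\phi_0=\delta_x$ and $\phi_{l+1}=S_n(f_{L_l,i_l})\phi_l$. Then $\phi_k$ is the law of $\cX_\tau\cdot x$ restricted to the event that the type is $\omega$. By \eqref{eq:level}, $\#\supp\phi_l\le ne^{-\Delta_l}$. Since $L_l^{5/4}\le\Delta_l^{15/16}$, Lemma \ref{le:small} applies at every step. Using $\sum_li_l=\log n-\Delta_k-k$, we obtain
$$\sqrt n\,\|\phi_k\|_2\le e^{\kappa_n},\qquad\text{where }\kappa_n=C(\log n)^{1/4}\log\log n+C\sqrt{\eta_n}\log n.$$
For $C$ large, the number of types is also at most $e^{\kappa_n}$.

The vectors $\bp$ and $\bp'$ have the same support, so $\bp\ge\alpha\bp'$ for some $\alpha>0$. This gives $\sigma_n(\bp)\le1-\alpha(1-\sigma_n(\bp'))\le1-c$ for $n$ large. Let $s_n=\lceil C_1\kappa_n\rceil$ with $C_1$ large. Applying \eqref{eq:CS} to each type with $\tau\le t$, we get
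$$d_n(x,t+s_n)\le\dP(\tau>t)+e^{2\kappa_n}(1-c)^{s_n}=\dP(\tau>t)+o(1).$$
By Lemma \ref{le:add} and a union bound, for $C_2$ large and with high probability, $I_t\le I_{t'}+C_2\log\log n$ for all $t'\in[t,C\log n]$. Taking $t'=\tau$ gives
$$\dP(\tau>t)\le\dP(I_t\le\log n+C_2\log\log n)+o(1).$$
Since $s_n=o(\sqrt{\log n})+O(\sqrt{\eta_n}\log n)$, Proposition \ref{prop:CLT} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{le:small}}
Let $\varrho=\sigma(\bp')$. For $z\ge\varrho$, set $R^z=\sum_{t\ge0}z^{-t-1}(\bp')^{*t}$, and let $G=\sum_{t\ge0}\bp^{*t}$. We use two facts from \cite[Section 5.3]{BL}. The first is the classical formula for the resolvent of a tree. The function
$$F(s)=2s+\sum_{i=1}^d\Big(\sqrt{s^2+p_i'^2}-s\Big)$$
has minimum $\varrho$ on $(0,\infty)$. If $s_z$ is the largest solution of $F(s)=z$ and $g=g_{i_1}\cdots g_{i_k}$ is reduced, then
$$R^z(g)=\frac{w_z(g)}{2s_z},\qquad w_z(g)=\prod_{j=1}^kr_{i_j}(s_z),\qquad r_i(s)=\frac{\sqrt{s^2+p_i'^2}-s}{p_i'}.$$
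The second is the identity of Bordenave and Lacoin which characterizes $\bp'$: for some $C_0>0$,
\begin{equation}\label{eq:square}
G(g)=C_0\,R^\varrho(g)^2\qquad\text{for all }g\in\cG.
\end{equation}

We have $F''>0$, and $s_\varrho>0$ because $F'(0)=2-d<0$. So $s_z-s_\varrho$ is of order $\sqrt{z-\varrho}$ for $z\in[\varrho,\varrho+2]$. Since $(\log r_i)'(s)=-(s^2+p_i'^2)^{-1/2}$, in this range
\begin{equation}\label{eq:wz}
e^{-C|g|\sqrt{z-\varrho}}\le w_z(g)/w_\varrho(g)\le e^{-c|g|\sqrt{z-\varrho}}.
\end{equation}

Take $z=\varrho+\eta_n+2L^{-2}$. Let $R^z_M(g)$ be the contribution to $R^z(g)$ of the paths which stay in $B_M$. The other paths visit the sphere of radius $M$, so for $|g|\le L$,
$$R^z(g)-R^z_M(g)\le\sum_{|y|=M}R^z(y)R^z(gy^{-1}).$$
Write $y=y'b$, where $b$ is the longest common suffix of the reduced words $y$ and $g$. Since $r_i=r_{i^*}$, we have $w_z(y)w_z(gy^{-1})=w_z(g)w_z(y')^2$. Moreover $M-L\le|y'|\le M$, and $y'$ determines $y$. By \eqref{eq:wz} and \eqref{eq:square}, the sum is at most
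$$CR^z(g)\,e^{-c(M-L)/L}\sum_{y'\in B_M}G(y').$$
The last sum is at most $CM$, because $\bp^{*t}(B_M)\le\min\{1,d^{M+1}\sigma(\bp)^t\}$. Hence $R^z_M\ge R^z/2$ on $B_L$ when $L$ is large. The function $f_{L,i}$ is supported in $B_L$ and is bounded by both $e^{-i}$ and $G$. Using \eqref{eq:square} and \eqref{eq:wz} again,
\begin{equation}\label{eq:dom}
f_{L,i}\le e^{-i/2}\sqrt G\,\ind_{B_L}\le Ce^{-i/2}e^{CL\sqrt{\eta_n}}R^z_M.
\end{equation}

Let $A=B_M\cdot\supp\phi$, so that $\#A\le nL^{-2}$, and let $P_A=\ind_AS_n(\bp')\ind_A$. Separating the projection on the constants from the rest of $S_n(\bp')$, we get $\|P_A\|\le\sigma_n(\bp')+\#A/n\le z-L^{-2}$. A path which stays in $B_M$ moves every point of $\supp\phi$ inside $A$. Therefore, pointwise,
$$0\le S_n(R^z_M)\phi\le\sum_{t\ge0}z^{-t-1}P_A^t\phi.$$
The right-hand side has $\ell^2$ norm at most $L^2\|\phi\|_2$. Together with \eqref{eq:dom}, this proves the lemma. \qed

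\end{document}
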